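\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,braket,booktabs,enumitem,qcircuit,hyperref}

\title{Optimizing Multi-Controlled Gate Decomposition\\ without Clean Auxiliary Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosa, Duzzioni, and de Santiago decomposed any $n$-controlled $U(2)$ gate into at most $32n$ CNOTs using one auxiliary qubit in the state $\ket{0}$. This paper removes that qubit and lowers the count: for $n\ge4$, every such gate has an exact circuit with at most $25n-56$ CNOTs and no auxiliary qubit of any kind. We also decompose $n$-controlled $SU(2)$ gates without auxiliary qubits, and $n$-controlled Pauli and Hadamard gates with one dirty auxiliary qubit, into $\tfrac{28}{3}n+O(1)$ CNOTs. The best previous count known to us for these two tasks is $12n+O(1)$. All three results use a ladder of relative-phase gates whose steps compute a product of bits together with unwanted terms that later cancel. A step can then absorb three controls with seven CNOTs instead of nine.
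\end{abstract}

\section{Introduction}

Quantum computers execute operations on one or two qubits, but quantum programs are written with much larger ones. A conditional statement in a high-level language adds control qubits to every gate in its scope, and the compiler must turn the resulting multi-controlled gates into CNOTs and single-qubit gates. Two-qubit gates are a leading source of error on current devices, so the number of CNOTs is the usual measure of such a decomposition.

This number depends on the available workspace. An auxiliary qubit is \emph{clean} if it starts and ends in $\ket{0}$, and \emph{dirty} if it starts in an unknown state that must be restored. Any idle qubit can be borrowed as a dirty one, while a clean qubit has to be reserved. Rosa, Duzzioni, and de Santiago~\cite{rosa} reserve one clean qubit to decompose any $n$-controlled $U(2)$ gate with $32n$ CNOTs and any $n$-controlled Pauli gate with $12n$. For $SU(2)$ gates they obtain $16n$ without auxiliary qubits, and Zindorf and Bose~\cite{zb} obtain $12n$.

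In this paper, we improve all three counts of~\cite{rosa} without using a clean qubit. We prove the following statements.
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item\label{C1} For $n\ge4$ and any $U\in U(2)$, the $n$-controlled $U$ gate has a decomposition without auxiliary qubits that uses at most $25n-56$ CNOTs if $n$ is even, and at most $25n-69$ if $n$ is odd.
\item\label{C2} For $n\ge5$ and any $U\in SU(2)$, the $n$-controlled $U$ gate has a decomposition without auxiliary qubits whose number of CNOTs is at most
\begin{equation}
S(n)=8n-20+4\left\lfloor\frac{n-5}{3}\right\rfloor\le\frac{28n-80}{3}.\label{eq:S}
\end{equation}
The previous best count is $12n-32$~\cite{zb}.
\item\label{C3} For $n\ge4$, the $n$-controlled Pauli and Hadamard gates have decompositions with one dirty auxiliary qubit and at most $S(n+1)\le(28n-52)/3$ CNOTs. The previous best count is $12n-20$~\cite{zb}.
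\end{enumerate}
The gains over the state of the art concern circuits with no clean qubit. When one is available, the method of Khattar and Gidney~\cite{kg} needs only $6n+O(1)$ CNOTs, and we do not improve that count.

The paper is organized as follows. Section~\ref{sec:tools} fixes the model and recalls three standard tools, and Section~\ref{sec:prior} reviews the known decompositions. Section~\ref{sec:rewrite} constructs the ladder and proves \ref{C1}--\ref{C3}. Section~\ref{sec:results} compares the resulting counts, and Section~\ref{sec:conclusion} concludes.

\section{Multi-Controlled Gates and Relative Phases}
\label{sec:tools}

The gate $C^nU$ applies $U$ to a target qubit when its $n$ controls are all in the state $\ket{1}$, and acts as the identity on the other basis states of the controls. Our circuits consist of arbitrary single-qubit gates and CNOTs between any two qubits. They are exact and contain no measurements.

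We use the same letter for a qubit and for its value in the input basis state. For a set $A$ of qubits, $[A]$ is the product of their values. The symbol $\oplus$ denotes addition modulo two, while $+$ and $-$ have their ordinary meaning. To \emph{apply the phase} $\varphi$ is to apply the diagonal gate $\ket{x}\mapsto e^{i\varphi(x)}\ket{x}$. We write $R_X(\lambda)=e^{-i\lambda X/2}$.

The first tool concerns \emph{reflections}, the single-qubit unitaries with eigenvalues $1$ and $-1$. A reflection is conjugate to $X$, so applying it under one control costs one CNOT, whether the control state is $\ket{0}$ or $\ket{1}$.

The second tool is the uniformly controlled rotation~\cite{mottonen,sbm}. For $k\ge1$, distinct qubits $w,x_1,\dots,x_k$, and any real function $g$,
\begin{equation}
\text{the phase }(-1)^w g(x_1,\dots,x_k)\text{ can be applied with }2^k\text{ CNOTs.}\label{eq:mux}
\end{equation}
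In particular, $C^kR_X(\lambda)$ costs $2^k$ CNOTs after a change of basis on the target, and an arbitrary phase on $h$ qubits costs $2^{h-1}+\dots+2=2^h-2$ CNOTs.

\subsection{Cancelling Relative Phases}
\label{sec:relative}

The third tool is the cancellation of phases between a circuit and its inverse~\cite{barenco,maslov}. A \emph{relative-phase gate} maps each basis state to a basis state times a phase factor. Let $V$ be a sequence of such gates. Suppose that we run $V$ with additional diagonal gates inserted between or after its gates, and then run $V^\dagger$ without the insertions.

On a basis state, each inserted gate only multiplies the state by a scalar, and $V^\dagger$ undoes $V$ together with all its phase factors. The complete circuit therefore applies the sum of the inserted phases, each evaluated on the bit values present at its point of insertion. To analyze such a circuit, it is enough to follow bit values.

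\section{Known Gate Decompositions}
\label{sec:prior}

Most linear decompositions descend from the Toffoli ladder of Barenco et al.~\cite{barenco}. Each step adds the product of one control and the previous step's output to a dirty qubit. A flip at the start of the ladder reaches its end exactly when every control is $1$. Iten et al.~\cite{iten} and Maslov~\cite{maslov} lowered the cost with relative-phase Toffoli gates, which take three CNOTs each. With about $n/2$ dirty qubits, Maslov obtains $8n+O(1)$ CNOTs for $C^nX$.

For $SU(2)$ gates, Vale et al.~\cite{vale} avoid auxiliary qubits by letting each half of the controls serve as workspace for the other half. Their count of $16n$ for gates with a real diagonal was extended to all of $SU(2)$ in~\cite{rosa}. Zindorf and Bose~\cite{zb} obtain $12n-32$ CNOTs for $n\ge6$, and $12n-20$ for $C^nX$ with one dirty qubit. The latter is still the count reported by a recent survey~\cite{survey}. These circuits spend four relative-phase Toffoli gates per control. Nie, Zi, and Sun~\cite{nzs} and Khattar and Gidney~\cite{kg} reuse controls that have already been read as workspace. In~\cite{kg}, this gives $4n-8$ Toffoli gates with one dirty qubit and $2n-3$ with one clean qubit. With relative-phase gates, these become $12n+O(1)$ and $6n+O(1)$ CNOTs, and the clean construction extends to any $U(2)$ gate.

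For $U(2)$ gates without auxiliary qubits, the decomposition of da Silva and Park~\cite{dsp}, used as the baseline in~\cite{rosa}, has a quadratic number of CNOTs. Gidney~\cite{gidney} obtained a linear count by conjugating a phase gradient with an increment. His increment circuit is applied twice and is listed in~\cite{kg} at $32n$ Toffoli gates. Huang and Palsberg~\cite{hp} give another linear construction, and a recent preprint~\cite{line} gives an increment-based one aimed at line connectivity. We know of no earlier count below $32n$ without auxiliary qubits. However, we have not verified the CNOT constants of~\cite{hp,line}, and we claim no particular factor of improvement in CNOTs over those two works.

We take several ideas from this literature: the ladder, the reuse of controls, the commutator form of an $SU(2)$ gate, and Gidney's use of an increment with geometrically weighted phases. Amy and Ross~\cite{ar} observed that some Boolean functions of degree $k$ have cheaper relative-phase circuits than those known for the product of $k$ bits. Our ladder steps are small circuits of that kind, and we do not claim them as new in isolation. Our contribution is to use such steps in place of Toffoli gates in a ladder, and to obtain the $U(2)$ phase from two runs of that ladder and two-bit additions.

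\section{Toffoli Ladder Rewrite}
\label{sec:rewrite}

In this section, we first replace the steps of the Toffoli ladder with cheaper ones (Subsection~\ref{sec:ladder}) and use the result for $SU(2)$ and Pauli gates (Subsection~\ref{sec:su2}). We then express the phase of a multi-controlled $U(2)$ gate through two runs of the ladder (Subsection~\ref{sec:phase}) and implement this expression without auxiliary qubits (Subsection~\ref{sec:u2}).

\subsection{Shortening the Ladder}
\label{sec:ladder}

Consider the reflections
\begin{equation}
H=\frac{X+Z}{\sqrt2},\qquad J=\frac{X+Y}{\sqrt2},\qquad K=\frac{Y+Z}{\sqrt2}.
\end{equation}
Conjugation by each of them exchanges the two Pauli matrices in its definition and negates the third. Given distinct qubits $s,a,b,c,t$, let $G_1$, $G_2$, and $G_3$ be the circuits that apply the following operators to $t$:
\begin{equation}
\begin{aligned}
G_1&:\quad H^s\,X^b\,H^s,\\
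G_2&:\quad K^s\,J^a\,X^b\,J^a\,K^s,\\
G_3&:\quad H^{1-c}\,K^s\,J^a\,X^b\,J^a\,K^s\,H^{1-c}.
\end{aligned}
\end{equation}
Each factor is a reflection with one control, so $G_k$ costs $2k+1$ CNOTs. Each $G_k$ is its own inverse. The circuit $G_1$ is a form of the Margolus gate~\cite{barenco}, and $G_3$ is shown in Figure~\ref{fig:g3}.

\begin{figure}[htbp]
\[
\Qcircuit @C=1em @R=.9em {
\lstick{c} & \ctrlo{4} & \qw      & \qw      & \qw      & \qw      & \qw      & \ctrlo{4} & \qw\\
\lstick{s} & \qw       & \ctrl{3} & \qw      & \qw      & \qw      & \ctrl{3} & \qw       & \qw\\
\lstick{a} & \qw       & \qw      & \ctrl{2} & \qw      & \ctrl{2} & \qw      & \qw       & \qw\\
\lstick{b} & \qw       & \qw      & \qw      & \ctrl{1} & \qw      & \qw      & \qw       & \qw\\
\lstick{t} & \gate{H}  & \gate{K} & \gate{J} & \targ    & \gate{J} & \gate{K} & \gate{H}  & \qw
}
\]
\caption{The ladder step $G_3$. Up to a relative phase, it adds $b(a\lor c)\oplus abcs$ to $t$.}
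\label{fig:g3}
\end{figure}

If $b=0$, all three operators are the identity. If $b=1$, each is a Pauli matrix up to sign, and it flips $t$ unless that matrix is $Z$. For $G_1$ the matrix is $X$ when $s=0$ and $Z$ when $s=1$. For the other two circuits it is
\begin{equation}
\begin{array}{l|ccc}
 & a=0 & a=1,\ s=0 & a=1,\ s=1\\ \hline
G_2,\text{ and }G_3\text{ with }c=1 & X & Y & Z\\
G_3\text{ with }c=0 & Z & Y & X
\end{array}
\end{equation}
Therefore, $G_k$ is a relative-phase gate that maps $t$ to $t\oplus f_k$ and preserves the other bits, where
\begin{equation}
f_1=b\oplus bs,\qquad f_2=b\oplus abs,\qquad f_3=b(a\lor c)\oplus abcs.\label{eq:fk}
\end{equation}
We call $s$ the \emph{signal}, $t$ the \emph{carrier}, and $B=\{b\}$, $\{a,b\}$, or $\{a,b,c\}$ the \emph{block}. In all three cases the function has the form
\begin{equation}
f(s,B)=e(B)\oplus[B]\,s,\qquad\text{with }e(B)=1\text{ whenever }[B]=1,\label{eq:f}
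\end{equation}
where the unwanted term $e(B)$ does not depend on the signal.

To build a ladder, take a qubit holding a signal $s_1$, a qubit $t_1$, and blocks $B_1,\dots,B_m$ of one to three qubits each, all disjoint. For $j\ge2$, let $t_j$ be a fixed qubit of $B_{j-1}$. \emph{Step} $j$ applies $G_{|B_j|}$ with signal $s_j$, block $B_j$, and carrier $t_j$. The value it leaves on the carrier is the next signal,
\begin{equation}
s_{j+1}=t_j\oplus e(B_j)\oplus[B_j]\,s_j.\label{eq:rec}
\end{equation}
The earlier steps write only to $t_1,\dots,t_{j-1}$. Hence $t_j$ and $B_j$ still hold their input values when step $j$ begins, and they are distinct from the qubit holding $s_j$.

Now compare two runs with the same values of $t_1$ and of the blocks, but with initial signals $s_1$ and $s_1'$. The terms $t_j\oplus e(B_j)$ agree in the two runs, so induction on Equation~\eqref{eq:rec} gives
\begin{equation}
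s'_{j+1}\oplus s_{j+1}=(s'_1\oplus s_1)\,[B_1]\cdots[B_j].\label{eq:xor}
\end{equation}
If $t_1=1$, the same relation holds over the integers:
\begin{equation}
s'_{j+1}-s_{j+1}=(s'_1-s_1)\,[B_1]\cdots[B_j].\label{eq:int}
\end{equation}
Indeed, when $[B_1]\cdots[B_j]=0$, both sides vanish by Equation~\eqref{eq:xor}. Otherwise $t_i=e(B_i)=[B_i]=1$ for all $i\le j$, so Equation~\eqref{eq:rec} reads $s_{i+1}=s_i$, and likewise for $s'$.

The intuition is that a ladder is only used to find out whether a flip travels through it. The dirty carriers already add unknown bits to the signal, so one more term that ignores the signal does no harm. Three controls can thus be absorbed with seven CNOTs, where three relative-phase Toffoli gates need nine.

\subsection{Decomposing $SU(2)$ and Pauli Gates}
\label{sec:su2}

Every $U\in SU(2)$ equals $WR_X(\lambda)W^\dagger$ for some angle $\lambda$ and single-qubit gate $W$. The gates $W$ and $W^\dagger$ need no controls, so it suffices to decompose $C^nR_X(\lambda)$.

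Let $n\ge5$ and let $w$ be the target. Split the controls into one qubit $q$, two sets $E$ and $F$, and $r=n-1-|E|-|F|$ remaining qubits. We take $(|E|,|F|)=(2,2)$ for $n=5$, $(3,2)$ for $n=6$, and $(3,3)$ for $n\ge7$. Group the remaining qubits into $m=\lceil r/3\rceil$ blocks of at most three, and put $p=[B_1]\cdots[B_m]$. Let $L$ be the ladder on these blocks with $s_1=w$ and $t_1=q$. It costs $2r+m$ CNOTs. If $m=0$, then $L$ is empty and $p=1$.

Let $D$ apply the phase $\tfrac{\pi}{2}(-1)^{s_{m+1}}[E]$ to $E$ and the qubit that holds $s_{m+1}$. By~\eqref{eq:mux}, it costs $2^{|E|}$ CNOTs. Subsection~\ref{sec:relative} shows that $L^\dagger DL$ is diagonal. By Equation~\eqref{eq:xor}, $s_{m+1}=g\oplus pw$ for a bit $g$ that depends only on the controls. For fixed values of the controls, $L^\dagger DL$ therefore acts on the target as $i(-1)^gZ$ if $p[E]=1$, and as a scalar otherwise.

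Next, apply a Hadamard gate to the target, controlled on $q=0$, before and after this operator, as in Maslov's relative-phase gate with three controls~\cite{maslov}. The result $M$ preserves the values of the controls. Up to a phase factor that depends only on these values, it acts on the target as
\begin{equation}
M=H^{1-q}\,L^\dagger DL\,H^{1-q}\ \propto\
\begin{cases}
I & \text{if }p[E]=0,\\
X & \text{if }p[E]=1\text{ and }q=0,\\
Z & \text{if }p[E]=1\text{ and }q=1.
\end{cases}\label{eq:M}
\end{equation}
Let $R$ be the gate $R_X(\lambda/2)$ on the target, controlled by $F$, which costs $2^{|F|}$ CNOTs. Then
\begin{equation}
C^nR_X(\lambda)=R\,M^\dagger R^\dagger M.\label{eq:comm}
\end{equation}
To verify this, fix the controls and note that the phase factors of $M$ and $M^\dagger$ cancel. If $[F]=0$, then $R$ is the identity. In the first two cases of Equation~\eqref{eq:M}, $M$ commutes with every $X$ rotation. In all these situations the product is the identity. The only remaining situation is that every control is $1$, and there the product is $R_X(\lambda/2)\,Z\,R_X(-\lambda/2)\,Z=R_X(\lambda)$.

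The number of CNOTs in Equation~\eqref{eq:comm} is
\begin{equation}
4(2r+m)+4+2\cdot2^{|E|}+2\cdot2^{|F|}.\label{eq:count}
\end{equation}
This is $20$ for $n=5$, $28$ for $n=6$, and $8(n-7)+4\lceil(n-7)/3\rceil+36$ for $n\ge7$. In every case it equals $S(n)$, which proves \ref{C2}.

For Pauli gates we use the same reduction as~\cite{zb}. Since $R_X(2\pi)=-I$, the gate $C^{n+1}R_X(2\pi)$ acts as $C^nZ$ on its $n+1$ controls and as the identity on its target. That target can thus be a dirty auxiliary qubit. Every reflection, including $X$, $Y$, and $H$, is conjugate to $Z$. Its $n$-controlled version therefore costs at most $S(n+1)$ CNOTs, which proves \ref{C3}.

\subsection{Rewriting the Phase}
\label{sec:phase}

Let $U\in U(2)$ and $n\ge4$. After a change of basis on the target $w$, we may assume that $U=\operatorname{diag}(e^{i(\alpha+\beta)},e^{i(\alpha-\beta)})$. We must then apply the phase $\alpha+(-1)^w\beta$ when all controls are $1$. The term $\alpha$ is the one for which~\cite{rosa} uses a clean qubit.

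Choose $h\in\{2,3\}$ with the same parity as $n$, and let $m=(n-h)/2\ge1$. Split the controls into a \emph{header} of $h$ qubits and $m$ blocks $B_j=\{a_j,b_j\}$. The header consists of qubits $u$ and $t_1$, and of a third qubit $v$ if $h=3$. Define
\begin{equation}
p_0=\text{product of the header bits},\qquad p_j=p_{j-1}\,a_jb_j\quad(1\le j\le m).
\end{equation}
The phase to be applied is $p_m\big(\alpha+(-1)^w\beta\big)$.

Consider two runs of steps $1,\dots,m-1$ of the ladder, both with first carrier $t_1$, and with initial signals
\begin{equation}
s'_1=w\oplus u,\qquad s_1=w\oplus u\oplus p_0.\label{eq:starts}
\end{equation}
If $p_0=0$, the runs have the same signals. If $p_0=1$, then $u=t_1=1$, so $s'_1-s_1=(1-w)-w=(-1)^w$ and Equation~\eqref{eq:int} applies. In both cases,
\begin{equation}
s'_j-s_j=(-1)^w\,p_{j-1}\qquad(1\le j\le m).\label{eq:diff}
\end{equation}

Regard a block as the two-bit number $a+2b$. Adding a bit $s$ to it modulo four gives
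\begin{equation}
y(s,a,b)=(a+2b+s)\bmod4=a+2b+s\,(1-4ab).\label{eq:y}
\end{equation}
For a sequence of signals $\boldsymbol{s}=(s_1,\dots,s_m)$, define
\begin{equation}
\Phi(\boldsymbol{s})=(-1)^w\sum_{j=1}^m\theta_j\,y(s_j,a_j,b_j)-\frac{\beta}{2}(-1)^{s_m}a_mb_m,
\qquad\theta_j=-\alpha\,4^{\,j-1-m}.\label{eq:Phi}
\end{equation}
Using Equations~\eqref{eq:diff} and~\eqref{eq:y}, together with $(-1)^s=1-2s$, we obtain
\begin{equation}
\begin{aligned}
\Phi(\boldsymbol{s}')-\Phi(\boldsymbol{s})
&=(-1)^w\sum_{j=1}^m\theta_j\,(s'_j-s_j)(1-4a_jb_j)+\beta\,(s'_m-s_m)\,a_mb_m\\
&=\sum_{j=1}^m\theta_j\,(p_{j-1}-4p_j)+(-1)^w\beta\,p_m\\
&=\alpha\sum_{j=1}^m\big(4^{\,j-m}p_j-4^{\,j-1-m}p_{j-1}\big)+(-1)^w\beta\,p_m\\
&=p_m\big(\alpha+(-1)^w\beta\big)-\alpha\,4^{-m}p_0.
\end{aligned}\label{eq:main}
\end{equation}
Hence $C^nU$ is obtained by applying the three phases $\Phi(\boldsymbol{s}')$, $-\Phi(\boldsymbol{s})$, and $\alpha4^{-m}p_0$.

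The intuition is that neither run holds a meaningful carry, but their difference does. Up to the sign $(-1)^w$, it is the carry into block $j$ when $p_0$ is added to the number formed by all the blocks. The geometric weights then make the sum telescope, as in~\cite{gidney}.

\subsection{Removing the Auxiliary Qubit}
\label{sec:u2}

It remains to apply the three phases using only the $n+1$ given qubits. Every ladder step below is a $G_2$ and costs five CNOTs.

\paragraph{The phase $\Phi(\boldsymbol{s}')$.}
A CNOT from $w$ to $u$ places $s'_1$ on the qubit $u$ and leaves $w$ available. For $j=1,\dots,m$, apply the phase $(-1)^w\theta_j\,y(s'_j,a_j,b_j)$ and then, if $j<m$, perform step $j$. When this phase is applied, its four arguments are held by distinct qubits, so it costs $8$ CNOTs by~\eqref{eq:mux}. Next, apply the $\beta$ term of Equation~\eqref{eq:Phi}, which costs $4$ CNOTs. Finally, undo the ladder and the initial CNOT. By Subsection~\ref{sec:relative}, this circuit applies exactly $\Phi(\boldsymbol{s}')$. Its number of CNOTs is
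\begin{equation}
2+10(m-1)+8m+4=18m-4.\label{eq:c1}
\end{equation}

\paragraph{The phase $-\Phi(\boldsymbol{s})$.}
Let $Q$ be the circuit $G_{h-1}$ with carrier $w$, in which $u$ plays the role of $b$, $t_1$ the role of $s$, and, if $h=3$, $v$ the role of $a$. By Equation~\eqref{eq:fk}, it adds $u\oplus p_0$ to $w$. It thus places $s_1$ on the target qubit with $2h-1$ CNOTs.

In this run the value $w$ is not available together with the signals. We therefore store their effect in the blocks while undoing the ladder. Define the circuit $V$ as follows.
\begin{enumerate}
\item Apply $Q$, followed by steps $1,\dots,m-1$.
\item For $j=m,m-1,\dots,1$: undo step $j$ if $j<m$, and then add $s_j$ to block $j$ modulo four.
\item Undo $Q$.
\end{enumerate}
The addition consists of $b_j\mapsto b_j\oplus a_js_j$ followed by $a_j\mapsto a_j\oplus s_j$. The first map is $G_1$ with carrier $b_j$, block $\{a_j\}$, and $X$ gates around the signal. The second is a CNOT. An addition thus costs four CNOTs, and $V$ is a sequence of relative-phase gates with $2(2h-1)+10(m-1)+4m$ CNOTs.

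We check by downward induction on $j$ that every operation in item~2 finds the correct values. When iteration $j$ begins, all steps after step $j$ have been undone, and the additions have changed only $B_{j+1},\dots,B_m$. The only step that can write to $B_j$ is step $j+1$, so $B_j$ holds its input value. The signal $s_j$ and, for $j<m$, the signal $s_{j+1}$ are still in place, because they are stored outside $B_j,\dots,B_m$. Undoing step $j$ therefore restores $t_j$, and the addition leaves $y(s_j,a_j,b_j)$ in block $j$. After the last iteration the header holds its input values, so item~3 restores $w$.

After $V$, the target holds $w$ and block $j$ holds the number $y_j=y(s_j,a_j,b_j)$. Apply the phase $-(-1)^w\theta_jy_j$ for every $j$, at $4$ CNOTs each by~\eqref{eq:mux}, and then run $V^\dagger$. For the $\beta$ term, insert the phase $\tfrac{\beta}{2}(-1)^{s_m}a_mb_m$ between items~1 and~2 of $V$, but not in $V^\dagger$, at $4$ further CNOTs. By Subsection~\ref{sec:relative}, this circuit applies exactly $-\Phi(\boldsymbol{s})$. Its number of CNOTs is
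\begin{equation}
2\big(2(2h-1)+10(m-1)+4m\big)+4m+4=32m+8h-20.\label{eq:c2}
\end{equation}

\paragraph{The phase $\alpha4^{-m}p_0$.}
This phase involves only the header, so it costs $2^h-2$ CNOTs.

\medskip
By Equation~\eqref{eq:main}, the three circuits together implement $C^nU$. Adding their costs and substituting $n=2m+h$ gives
\begin{equation}
50m+8h+2^h-26=
\begin{cases}
25n-56 & \text{if }h=2,\\
25n-69 & \text{if }h=3,
\end{cases}
\end{equation}
which proves \ref{C1}.

\section{Results}
\label{sec:results}

Table~\ref{tab:leading} places the new decompositions beside the earlier ones, and Table~\ref{tab:values} evaluates the bounds at several sizes. All values given for our circuits come from the formulas proved above. No implementation or simulation is reported. Each circuit has $O(n)$ gates and can be generated with $O(n)$ arithmetic operations.

\begin{table}[htbp]
\centering
\caption{Leading term of the CNOT count for $n$ controls. For the linear constructions of $U(2)$ gates without auxiliary qubits~\cite{gidney,hp,line}, see Section~\ref{sec:prior}.}
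\label{tab:leading}
\small
\begin{tabular}{llcccc}
\toprule
Gate & Auxiliary qubits & This paper & \cite{rosa} & \cite{zb} & \cite{kg}\\
\midrule
$U(2)$  & none      & $\boldsymbol{25n}$   &       &       & \\
$SU(2)$ & none      & $\boldsymbol{28n/3}$ & $16n$ & $12n$ & \\
Pauli   & one dirty & $\boldsymbol{28n/3}$ &       & $12n$ & $12n$\\
\midrule
$U(2)$  & one clean &                      & $32n$ & $12n$ & $6n$\\
Pauli   & one clean &                      & $12n$ &       & $6n$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Values of the CNOT bounds.}
\label{tab:values}
\small
\begin{tabular}{rccccc}
\toprule
 & \multicolumn{2}{c}{$SU(2)$, no auxiliary} & \multicolumn{2}{c}{Pauli, one dirty} & $U(2)$, no auxiliary\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}\cmidrule(lr){6-6}
$n$ & \ref{C2} & \cite{zb} & \ref{C3} & \cite{zb} & \ref{C1}\\
\midrule
6   & 28  & 40   & 36  & 52   & 94\\
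10  & 64  & 88   & 76  & 100  & 194\\
50  & 440 & 568  & 448 & 580  & 1194\\
100 & 904 & 1168 & 916 & 1180 & 2444\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Evaluation: Grover's Algorithm}

The Grover layer studied in~\cite{rosa} contains two multi-controlled $Z$ gates. On 114 qubits, that paper reports 101,252 CNOTs without an auxiliary qubit and 2,684 with a clean one. Without an auxiliary qubit, \ref{C1} gives $2(25\cdot113-69)=5{,}512$ CNOTs. With a dirty one, \ref{C3} gives $2S(114)=2{,}072$, compared with $2(12\cdot113-20)=2{,}672$ for~\cite{zb}.

\subsection{Evaluation: Non-Clifford Gates}

The saving in \ref{C3} does not come at the expense of $T$ gates. We have $J=TXT^\dagger$, and $H$ and $K$ are Clifford conjugates of $J$. Each of these reflections thus takes two $T$ or $T^\dagger$ gates when controlled, and $G_k$ takes $4k$.

For $C^nX$ with $n\ge4$, use Equation~\eqref{eq:comm} with $n+1$ controls, $\lambda=2\pi$, and $|E|=|F|=2$, so that $r=n-4$. Each of $D$ and $R$ then consists of Clifford gates and four rotations by $\pm\pi/4$. The four ladders, the four controlled Hadamard gates, and the gates $D^{\pm1}$ and $R^{\pm1}$ contain $16r+8+16=16n-40$ $T$ gates in total, compared with $16n-32$ in~\cite{zb}. By Equation~\eqref{eq:count}, this variant has $8n-12+4\lceil(n-4)/3\rceil\le S(n+1)+4$ CNOTs.

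In the circuit for \ref{C1}, the gates $G_k$ contain $48(m-1)+8m+16(h-1)<28n$ $T$ gates. The bound stated for the Clifford+$T$ part of the construction in~\cite{line} is $36(N-1)$ on $N$ qubits, although that work addresses a more restrictive connectivity. Our remaining rotations have angles of order as small as $\alpha2^{-n}$. Exponential precision cannot be avoided in general, since it is already necessary for an exact $C^nX$ without auxiliary qubits~\cite{nzs}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that every $n$-controlled single-qubit gate can be decomposed exactly with fewer than $25n$ CNOTs on its own qubits, where~\cite{rosa} uses $32n$ CNOTs and a clean auxiliary qubit. For $SU(2)$ gates without auxiliary qubits, and for Pauli and Hadamard gates with one dirty qubit, the leading term falls from the previous best of $12n$ to $28n/3$. Both gains rest on the fact that a ladder step only has to respond correctly to a flip of its signal, so any term independent of the signal can be left in place.

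We do not claim that these constants are optimal. A step that absorbs $k$ controls with fewer than $7k/3$ CNOTs would immediately improve \ref{C2} and \ref{C3}. Other questions for future work are how much of the saving survives restricted connectivity, and whether the count of $6n$ with a clean auxiliary qubit can be lowered.

\end{document}
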